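\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\Xb}{\overline X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
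\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sO}{\mathscr O}
\newcommand{\Ofin}{\mathscr O^{\mathrm{fin}}_\Gamma}
\newcommand{\exit}{\Pi^{\mathrm{exit}}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\LMod}{LMod}

\begin{document}

\title[Stratified homotopy types of $S$-arithmetic compactifications]{The stratified homotopy type of Satake and reductive Borel--Serre compactifications for $S$-arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $S$-arithmetic group, we determine the exit path $\infty$-category of the reductive Borel--Serre compactification and of every geometrically rational Satake compactification, including the Baily--Borel compactification. It is a localisation of an explicit $1$-category built from boundary components and subgroups of their normalisers. For neat arithmetic groups, and for neat $S$-arithmetic groups in the reductive Borel--Serre case, it is itself an explicit $1$-category. We deduce descriptions of the integral homotopy type and of the constructible derived category.
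\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Background.}
An arithmetic quotient $\Gamma\bs X$ of a symmetric space can be compactified by adding locally symmetric spaces of smaller groups. Zucker's \textit{reductive Borel--Serre compactification} uses one boundary component for each rational parabolic subgroup (\cite{Zu82}). The \textit{Satake compactifications} are quotients of it (\cite{Sat,Zu83}), and in the Hermitian case one of them is the \textit{Baily--Borel compactification} (\cite{BB}). All these spaces are stratified. Their stratified homotopy type is the \textit{exit path $\infty$-category}, whose representations are the constructible sheaves.

\medskip

For a \textit{neat arithmetic} group $\Gamma$, Ørsnes Jansen proved that the exit path $\infty$-category of the reductive Borel--Serre compactification is a $1$-category (\cite[Theorem 4.3]{OJ}). Its objects are the rational parabolic subgroups, and the morphisms $\bP\to\bQ$ form the set
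\[
\{\gamma\in\Gamma\mid \gamma\bP\gamma^{-1}\le\bQ\}/(\Gamma\cap\bN_\bP(\Q)),
\]
where $\bN_\bP$ is the unipotent radical. Clausen and Ørsnes Jansen gave a second proof under the same hypotheses (\cite{CJ}), and its method has been extended to stacks (\cite{OJstacks}).

\medskip

For the other compactifications, and for groups such as $\mathrm{SL}_n(\Z)$, $\mathrm{Sp}_{2g}(\Z)$ or $\mathrm{SL}_n(\Z[1/p])$, the results known to us concern coarser invariants. Charney and Lee found a category with the rational homology of the Satake compactification of $\mathcal A_g$ (\cite{CL}). Chen and Looijenga gave a category with the \textit{stacky} homotopy type of any Baily--Borel compactification; for neat groups this is the ordinary homotopy type (\cite{ChL}). Ji, Murty, Saper and Scherk defined reductive Borel--Serre and Satake compactifications for $S$-arithmetic groups and computed their fundamental groups (\cite{JMSS}). We determine the stratified homotopy type of the spaces themselves in all these cases.

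\medskip

\textbf{Main results.}
Let $\G$ be the restriction of scalars to $\Q$ of a connected reductive group with anisotropic centre over a number field $k$. Let $S$ be a finite, possibly empty, set of finite places of $k$, and let $\Gamma\le\G(\Q)$ be any $S$-arithmetic subgroup. Let $Z_\infty$ be the partial reductive Borel--Serre compactification of the symmetric space $X$ or, for semisimple $\G$, a geometrically rational partial Satake compactification. Let $B$ be the product of the Bruhat--Tits buildings at the places in $S$. We study the stratified space
\[
Y=\Gamma\bs(Z_\infty\times B).
\]

Let $I$ be the poset of rational boundary components $F\subset Z_\infty$, including $X$ itself. In the Satake case, let $C_F\le\G(\Q)$ be the subgroup fixing $F$ pointwise. In the reductive Borel--Serre case, let $C_F=\bN_\bP(\Q)$ if $F$ belongs to $\bP$. Write $\Gamma_F$ for the stabiliser of $F$, and set $\Gamma_F^\ell=\Gamma\cap C_F$. We consider categories whose objects are pairs $(F,H)$ with $H\le\Gamma_F$, with hom-sets
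\begin{equation}\label{homsets}
\Hom\big((F,H),(F',H')\big)=\{\gamma\in\Gamma\mid \gamma F\le F',\ H'\le\gamma H\gamma^{-1}\}/H
\end{equation}
and composition induced by the group law. Three choices of objects occur:
\begin{itemize}[label=$\ast$]
\item in $\sO_\Gamma$, the group $H$ is commensurable with $\Sigma\cap C_F$ for some (hence any) arithmetic group $\Sigma\le\G(\Q)$;
\item in $\Ofin$, the group $H$ contains $\Gamma_F^\ell$ with finite index;
\item in $\sC_\Gamma$, we have $H=\Gamma_F^\ell$, so that $\sC_\Gamma(F,F')=\{\gamma\in\Gamma\mid\gamma F\le F'\}/\Gamma_F^\ell$.
\end{itemize}
Let $W$ be the class of morphisms $[\gamma]$ with $\gamma F=F'$.

\begin{introtheorem}
The stratified space $Y$ admits an exit path $\infty$-category.
\begin{enumerate}[label=(\roman*)]
\item In all cases, $\exit(Y)\simeq\sO_\Gamma[W^{-1}]$.
\item If $S=\emptyset$, or if $Z_\infty$ is the partial reductive Borel--Serre compactification, then $\exit(Y)\simeq\Ofin[W^{-1}]$.
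\item If in the situation of (ii) the groups $\Gamma_F/\Gamma_F^\ell$ are torsion-free, for instance if $\Gamma$ is neat, then $\exit(Y)$ is equivalent to the nerve of $\sC_\Gamma$.
\end{enumerate}
\end{introtheorem}

The theorem of \cite{OJ} is the reductive Borel--Serre case of (iii) with $S=\emptyset$. Part (iii) extends it to all geometrically rational Satake compactifications and, separately, to $S$-arithmetic groups. Parts (i) and (ii) remove neatness. Here the localisation cannot be avoided, since the exit path $\infty$-category for $\mathrm{SL}_2(\Z)$ is not a $1$-category (Example \ref{sl2}). For Satake compactifications with $S\neq\emptyset$ we claim only (i).

\medskip

It follows that $Y$ is weakly homotopy equivalent to $|\sO_\Gamma|$, integrally and with no condition on $\Gamma$ (Corollary \ref{homotopytype}). We also describe the constructible derived category of $Y$ (Corollary \ref{derived}). In the situation of (ii), and once the relevant torsion orders are inverted in the coefficients, this description involves only the category $\sC_\Gamma$ (Corollary \ref{rational}).

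\medskip

\textbf{Calculational tools.}
In the presence of torsion the stratification need not be conical, so we cannot compute with links as in \cite{OJ}. We work with sheaves, and define exit path $\infty$-categories as Clausen--Ørsnes Jansen and Haine--Porta--Teyssier do (\cite{CJ,HPT24}). This agrees with Lurie's definition for conical stratifications. Our main tool is Theorem \ref{quotients}, which treats quotients by groups whose stabilisers may be infinite and may vary along a stratum. Its main geometric hypothesis is an equivariant retraction of the star of each stratum onto that stratum.

\medskip

Several ingredients come from earlier work. The retractions are given by the geodesic action of Borel and Serre (\cite{BS}), which Chen and Looijenga also use for the Baily--Borel compactification. The categories above are instances of \cite[Construction 6.1]{OJ}. Describing exit paths by localising a poset of basic open sets goes back to Ayala--Francis--Tanaka (\cite{AFT}) in the conically smooth setting. Modelling orbit spaces by orbit categories is classical (\cite{Elm}); see \cite{May} for exit paths in the stratification by orbit types.

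\medskip

\textbf{Notation and conventions.}
We write $\cS$ for the $\infty$-category of spaces and identify categories with their nerves. Localisations are taken in $\infty$-categories. \textit{Sheaf} means hypersheaf, and pullbacks and constant sheaves are hypercompleted. Posets carry the topology whose open sets are the upward closed sets. The stabiliser of $a$ in $\Gamma$ is denoted $\Gamma_a$.

\section{Stratified homotopy theory}

We recall the definition of the exit path $\infty$-category and prove the form of homotopy invariance that we need.

\subsection{Exit path \texorpdfstring{$\infty$}{infinity}-categories and constructible sheaves}

A \textit{stratified space} is a continuous map $s\colon T\to I$ to a poset. Its \textit{strata} are the fibres $T_i$, and the \textit{star} of $T_i$ is the open set $T_{\ge i}=\bigcup_{j\ge i}T_j$. A sheaf is \textit{constructible} if it is locally constant on every stratum. Constructible sheaves of spaces form a full subcategory $\Cons(T)\subset\Shv(T)$.

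\begin{definition}[{\cite[Definition 3.5]{CJ}, \cite{HPT24}}]\label{exodromic}
We say that $T$ \textit{admits an exit path $\infty$-category} if
\begin{enumerate}[label=(\roman*)]
\item $\Cons(T)\simeq\Fun(\sE,\cS)$ for a small $\infty$-category $\sE$;
\item $\Cons(T)$ is closed under limits and colimits in $\Shv(T)$;
\item $s^*\colon\Fun(I,\cS)\simeq\Shv(I)\to\Cons(T)$ preserves limits.
\end{enumerate}
Then $\exit(T)$ is the idempotent completion of $\sE$. Intrinsically, it is the opposite of the subcategory of atomic objects of $\Cons(T)$.
\end{definition}

If $T$ is conically stratified with locally weakly contractible strata, these conditions hold and $\exit(T)$ is Lurie's $\infty$-category of exit paths (\cite[Theorem A.9.3]{HA}, \cite{PT}).

\begin{observation}\label{idempotent}
Given a category $\sE$ with a functor to a poset, we always write $W$ for the morphisms lying over identities. We write $\Fun^W(\sE,\cS)\simeq\Fun(\sE[W^{-1}],\cS)$ for the functors inverting them. An endomorphism in $\sE[W^{-1}]$ is a composite of morphisms of $\sE$ and inverses of morphisms in $W$, and all the factors lie over one identity. It is therefore invertible. Hence $\sE[W^{-1}]$ is idempotent complete.
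\end{observation}

We use three standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item Equivalences of sheaves are detected on stalks (\cite[Lemma A.3.9]{HA}).
\item If $T$ is weakly contractible and locally contractible and $\cF$ is locally constant, then $\cF(T)\to\cF_y$ is an equivalence for all $y\in T$. This follows from the monodromy equivalence (\cite[\S3]{HPT23}).
\item For any space $T$ and any sheaf $\mathcal G$ on $T\times[0,1]$, the stalk of $\mathrm{pr}_*\mathcal G$ at $x\in T$ is the space of sections of $\mathcal G|_{\{x\}\times[0,1]}$. This is proper base change (\cite[Proposition 7.3.1.11 and Corollary 7.3.4.11]{HTT}); no hypercompletion is needed on $[0,1]$.
\end{enumerate}

\subsection{Exit retractions}

\begin{definition}
An \textit{exit retraction} of a stratified space $s\colon T\to I$ onto a subspace $T_0$ is a homotopy $h\colon T\times[0,1]\to T$ such that $h_1=\mathrm{id}$, $h_0(T)\subset T_0$, every $h_t$ fixes $T_0$ pointwise, and $s\circ h_t=s$ for $t>0$.
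\end{definition}

The next lemma is a variant of the homotopy invariance of \cite[\S A.2]{HA} and \cite{HPT23}.

\begin{lemma}\label{retraction}
Suppose $T$ has an exit retraction onto a weakly contractible and locally contractible subspace $T_0$ of one stratum. Then $\cF(T)\to\cF_y$ is an equivalence for all $\cF\in\Cons(T)$ and $y\in T_0$.
\end{lemma}

\begin{proof}
For a map $f\colon T'\to T$, write $\cF(f)$ for the global sections of $f^*\cF$. This is contravariant in the space $T'$ over $T$. Let $\iota_t\colon T'\to T'\times[0,1]$ be the inclusion at $t$.

Suppose $g\colon T'\times[0,1]\to T$ sends each $\{x\}\times(0,1]$ into a single stratum. We claim that $\iota_0^*\colon\cF(g)\to\cF(g\iota_0)$ is an equivalence. It suffices to show that $\mathrm{pr}_*g^*\cF\to\iota_0^*g^*\cF$ is an equivalence. By (S1) and (S3), this reduces to showing that $\mathcal G([0,1])\to\mathcal G_0$ is an equivalence for a sheaf $\mathcal G$ on $[0,1]$ which is locally constant on $(0,1]$. For $0<\varepsilon<1$, (S2) gives
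\[
\mathcal G([0,1])\simeq\mathcal G([0,\varepsilon))\times_{\mathcal G((0,\varepsilon))}\mathcal G((0,1])\simeq\mathcal G([0,\varepsilon)),
\]
and the claim follows on letting $\varepsilon\to0$.

Now write $h_0=jr$, where $j\colon T_0\to T$ is the inclusion, and let $b$ be the composite
\[
\cF(j)\xrightarrow{\ r^*\ }\cF(h_0)\xrightarrow{(\iota_0^*)^{-1}}\cF(h)\xrightarrow{\ \iota_1^*\ }\cF(T).
\]
Since $jr=h\iota_0$, we have $bj^*\simeq\iota_1^*h^*\simeq\mathrm{id}$. Restricting the construction of $b$ along $j$ replaces $r$ by the identity and $h$ by a constant homotopy, for which $\iota_0^*$ and $\iota_1^*$ are both inverse to $\mathrm{pr}^*$. Thus $j^*b\simeq\mathrm{id}$. So $j^*\colon\cF(T)\to\cF(j)$ is an equivalence, and (S2) finishes the proof.
\end{proof}

\section{Calculational tools}

We first express the exit path $\infty$-category through a basis of the topology. For a quotient by a group, we then replace the basis by a category of subgroups.

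\subsection{Bases and localisations}

\begin{definition}
An open subset $U$ of a stratified space $s\colon T\to I$ is \textit{basic} if $s(U)$ has a least element $i(U)$, the \textit{core} $U_0=U\cap T_{i(U)}$ is contractible, and $U$ has an exit retraction onto $U_0$.
\end{definition}

Let $\sB$ be a basis of the topology consisting of basic open sets, ordered by inclusion. Then $U\mapsto i(U)$ is a functor $\sB^\op\to I$. A point $y$ lies in the core of every $U\in\sB$ with $y\in U\subset T_{\ge s(y)}$. In particular, the strata are locally contractible.

\begin{proposition}\label{basis}
Restriction to $\sB$ is an equivalence $\Cons(T)\simeq\Fun^W(\sB^\op,\cS)$, under which global sections correspond to the limit over $\sB^\op$. The space $T$ admits an exit path $\infty$-category, namely $\sB^\op[W^{-1}]$. Moreover, $T$ is weakly homotopy equivalent to $|\exit(T)|$.
\end{proposition}

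\begin{proof}
Restriction $\Shv(T)\to\Fun(\sB^\op,\cS)$ has a left adjoint $L$. The unit induces an equivalence
\begin{equation}\label{stalk}
\varinjlim_{y\in U\in\sB}N(U)\simeq(LN)_y,
\end{equation}
since both sides preserve colimits in $N$ and agree on representables. By (S1), the counit $L(\cF|_\sB)\to\cF$ is an equivalence, so restriction is fully faithful. Taking global sections as maps out of the terminal sheaf gives $\cF(T)\simeq\varprojlim\cF|_\sB$.

If $\cF$ is constructible, then $\cF(U)\simeq\cF_y$ for all $y\in U_0$ by Lemma \ref{retraction}. Hence $\cF|_\sB$ inverts $W$. Conversely, suppose $N$ inverts $W$, and let $U\in\sB$ and $y\in U_0$. Every $U'\in\sB$ with $y\in U'\subset U$ has $i(U')=i(U)$, so $N(U)\to(LN)_y$ is an equivalence by \eqref{stalk}. Thus the map from the constant sheaf $N(U)$ on $U_0$ to $(LN)|_{U_0}$ is an equivalence, and $LN$ is constructible. It follows that $(LN)(U)\simeq(LN)_y\simeq N(U)$, so the unit is an equivalence. This proves the first assertion.

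The subcategory $\Fun^W(\sB^\op,\cS)$ is closed under limits and colimits. Restriction is fully faithful and preserves limits, and $L$ preserves colimits, so condition (ii) of Definition \ref{exodromic} holds. For $M\in\Fun(I,\cS)$, the natural map $M(i(U))\to(s^*M)(U)$ is an equivalence, as one sees on a stalk in $U_0$. So $s^*$ corresponds to precomposition with $\sB^\op\to I$, and condition (iii) holds. Observation \ref{idempotent} identifies $\exit(T)$.

Finally, the members of $\sB$ are contractible, and those containing a given point form a cofiltered poset. By \cite[Theorem A.3.1]{HA}, $T$ has the weak homotopy type of $|\sB|$, which is unchanged by localisation.
\end{proof}

\subsection{Group actions and exit path \texorpdfstring{$\infty$}{infinity}-categories}

Let a discrete group $\Gamma$ act on a stratified space $s\colon Z\to I$ with non-empty strata. We assume that $\gamma i\le i$ implies $\gamma i=i$. Then $H\bs I$ is a poset and $H\bs Z$ is stratified over it, for every $H\le\Gamma$. A \textit{slice} at $z\in Z$ is a $\Gamma_z$-invariant open neighbourhood $O$ of $z$ with $\gamma O\cap O=\emptyset$ for all $\gamma\notin\Gamma_z$.

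\begin{definition}
The action is \textit{retractive} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item There is a slice at every point.
\item There are exit retractions $h^i$ of $Z_{\ge i}$ onto $Z_i$, for $i\in I$, such that $h^i_th^i_u=h^i_{tu}$ and $\gamma h^i_t=h^{\gamma i}_t\gamma$.
\item Every $z\in Z_i$ has a basis of open neighbourhoods in $Z_i$ which are $\Gamma_z$-invariant and $\Gamma_z$-equivariantly contractible.
\end{enumerate}
\end{definition}

\begin{construction}[{\cite[Construction 6.1]{OJ}}]\label{construction}
Let $J$ be a $\Gamma$-poset. \textit{Link subgroups} for $J$ are subgroups $\Lambda_a\le\Gamma_a$ such that $\Lambda_b\le\Lambda_a$ for $a\le b$ and $\gamma\Lambda_a\gamma^{-1}=\Lambda_{\gamma a}$. They define a category with objects the elements of $J$ and hom-sets $\{\gamma\in\Gamma\mid\gamma a\le b\}/\Lambda_a$. Composition is induced by the group law.
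\end{construction}

\begin{definition}
An \textit{isotropy system} consists of link subgroups $\Lambda_i$ for $I$ and sets $\cH_i$ of subgroups $H$ with $\Lambda_i\le H\le\Gamma_i$, such that:
\begin{enumerate}[label=(H\arabic*)]
\item $\gamma\cH_i\gamma^{-1}=\cH_{\gamma i}$ for all $\gamma\in\Gamma$;
\item $K\Lambda_i\in\cH_i$ whenever $z\in Z_i$ and $K\le\Gamma_z$ has finite index;
\item $H\cap\Gamma_z$ has finite index in $\Gamma_z$ for all $H\in\cH_i$ and $z\in Z_{\ge i}$;
\item $H\bs Z_i$ is weakly contractible for all $H\in\cH_i$.
\end{enumerate}
Order the pairs $(i,H)$ with $H\in\cH_i$ by setting $(i,H)\le(i',H')$ if $i\le i'$ and $H'\le H$. Taking $H$ as the link subgroup at $(i,H)$ gives a category $\sO$, with hom-sets as in \eqref{homsets}. It has a functor to $\Gamma\bs I$, and $W$ consists of the morphisms $[\gamma]\colon(i,H)\to(i',H')$ with $\gamma i=i'$.
\end{definition}

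\begin{theorem}\label{quotients}
For a retractive action and any isotropy system, $\Gamma\bs Z$ admits an exit path $\infty$-category, and
\[
\exit(\Gamma\bs Z)\simeq\sO[W^{-1}].
\]
Moreover, $\Gamma\bs Z$ is weakly homotopy equivalent to $|\sO|$.
\end{theorem}

We prepare for the proof by constructing bases for several quotients at once. A \textit{chart} at $z\in Z_i$ is a slice $V\subset Z_{\ge i}$ at $z$ which is stable under all $h^i_t$ and for which $V\cap Z_i$ is $\Gamma_z$-equivariantly contractible. The index $i(V)=i$ and the group $\Gamma_V=\Gamma_z$ depend only on the set $V$. Charts are connected and are permuted by $\Gamma$. If $V'\subset V$, then $i(V)\le i(V')$ and $\Gamma_{V'}\le\Gamma_V$.

Let $(H,Z')$ be either $(\Gamma,Z)$ or $(H,Z_{\ge i})$ with $H\in\cH_i$. Consider the pairs $(V,K)$, where $V\subset Z'$ is a chart and $K\le H\cap\Gamma_V$ has finite index. Order them by reverse inclusion in both entries, and take $K$ as the link subgroup at $(V,K)$. Construction \ref{construction}, applied to the group $H$, gives a category $\sD(H,Z')$ over $H\bs I$.

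\begin{lemma}\label{charts}
The images $\bar V$ of the charts $V\subset Z'$ form a basis $\sB$ of $H\bs Z'$ consisting of basic open sets. There is an equivalence
\[
\Fun^W(\sD(H,Z'),\cS)\simeq\Cons(H\bs Z'),\qquad N\mapsto\cN,
\]
such that $\cN(\bar V)\simeq N(V,H\cap\Gamma_V)$ and $\cN(H\bs Z')\simeq\varprojlim N$, compatibly with restriction.
\end{lemma}

\begin{proof}
Let $V$ be a chart and put $j=i(V)$. Then $\bar V\cong(H\cap\Gamma_V)\bs V$, and its core is the contractible space $(H\cap\Gamma_V)\bs(V\cap Z_j)$. The retraction $h^j$ descends to $\bar V$, so $\bar V$ is basic.

Let $O\subset Z'$ be an $H$-invariant open neighbourhood of $z\in Z_j$. As $H\cap\Gamma_z$ has finite index in $\Gamma_z$, the set $O$ has only finitely many $\Gamma_z$-translates. Intersecting them with a slice and with $Z_{\ge j}$ gives a slice $O_1\subset O\cap Z_{\ge j}$ at $z$. The set
\[
O_2=\{x\in O_1\mid h^j_t(x)\in O_1\text{ for all }t\in[0,1]\}
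\]
is open by compactness of $[0,1]$. It contains $z$, and by (A2) it is stable under $\Gamma_z$ and all $h^j_t$. Choose a neighbourhood $D\subset O_2\cap Z_j$ of $z$ as in (A3). Since $h^j_0h^j_t=h^j_0$, the set $O_2\cap(h^j_0)^{-1}(D)$ is a chart at $z$ contained in $O$. Hence $\sB$ is a basis.

Let $\sA\subset\sD(H,Z')$ be the full subcategory on the objects $(V,H\cap\Gamma_V)$. For any object $(V',K')$ we have
\begin{equation}\label{adjoint}
\Hom\big((V,H\cap\Gamma_V),(V',K')\big)=\{\gamma\in H\mid V'\subset\gamma V\}/(H\cap\Gamma_V),
\end{equation}
because the condition on subgroups is automatic. Translates of $V$ are equal or disjoint, and $V'$ is connected. So the set \eqref{adjoint} is a point if $\bar V'\subset\bar V$ and is empty otherwise. Thus $\sA\simeq\sB^\op$ over $H\bs I$.

Since \eqref{adjoint} does not depend on $K'$, the inclusion of $\sA$ has the right adjoint $(V',K')\mapsto(V',H\cap\Gamma_{V'})$. Both functors preserve $W$, the unit is the identity, and the counit lies in $W$. So restriction to $\sA$ is an equivalence on functors inverting $W$. The inclusion is a left adjoint, hence initial, so restriction to $\sA$ does not change limits. Now apply Proposition \ref{basis}.
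\end{proof}

\begin{proof}[Proof of Theorem \ref{quotients}]
Write $\sD=\sD(\Gamma,Z)$. By (H2), there is a functor
\[
p\colon\sD\to\sO,\qquad (V,K)\mapsto(i(V),K\Lambda_{i(V)}),\quad[\gamma]\mapsto[\gamma],
\]
and it preserves $W$. By Proposition \ref{basis}, Lemma \ref{charts} and Observation \ref{idempotent}, it suffices to show that
\[
p^*\colon\Fun^W(\sO,\cS)\to\Fun^W(\sD,\cS)
\]
is an equivalence. We show that the right Kan extension $p_*$ is an inverse.

Fix $(i,H)\in\sO$ and consider the comma category $(i,H)\downarrow p$. An object $[\gamma]\colon(i,H)\to p(V,K)$ is isomorphic, via $[\gamma^{-1}]$, to one represented by the identity of $\Gamma$. The identity represents a morphism $(i,H)\to p(V,K)$ exactly when $V\subset Z_{\ge i}$ and $K\le H$, since then $\Lambda_{i(V)}\le\Lambda_i\le H$. A morphism $[\delta]$ of $\sD$ between two such objects lies under $(i,H)$ exactly when $\delta\in H$. Therefore
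\[
(i,H)\downarrow p\ \simeq\ \sD(H,Z_{\ge i}).
\]

Let $N\in\Fun^W(\sD,\cS)$. By Lemma \ref{charts}, its restriction to this comma category defines a constructible sheaf $\cN$ on $H\bs Z_{\ge i}$, and
\[
(p_*N)(i,H)\simeq\cN(H\bs Z_{\ge i}).
\]
The retraction $h^i$ descends to an exit retraction of $H\bs Z_{\ge i}$ onto the stratum $H\bs Z_i$. This stratum is locally contractible, and it is weakly contractible by (H4). Let $V$ be a chart with $i(V)=i$. By Lemma \ref{retraction}, both $\cN(H\bs Z_{\ge i})$ and $\cN(\bar V)$ compute the stalk at a point of the core of $\bar V$, so restriction between them is an equivalence. As $N$ inverts $W$, we conclude that the projection
\begin{equation}\label{key}
(p_*N)(i,H)\longrightarrow N(V,K)
\end{equation}
is an equivalence whenever $i(V)=i$ and $K\le H\cap\Gamma_V$ has finite index.

This has two consequences. First, $p_*N$ inverts $W$. Indeed, up to isomorphism a morphism in $W$ has the form $[1]\colon(i,H)\to(i,H')$ with $H'\le H$. Choose $V$ with $i(V)=i$; by \eqref{key} and (H3), both values of $p_*N$ map compatibly by equivalences to $N(V,H'\cap\Gamma_V)$. Second, the counit $p^*p_*N\to N$ is an equivalence, because at $(V,K)$ it is the map \eqref{key} with $H=K\Lambda_{i(V)}$.

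Thus $p^*\dashv p_*$ restricts to an adjunction between the categories of functors inverting $W$, with invertible counit. Every object $(i,H)$ has a morphism in $W$ to an object $p(V,H\cap\Gamma_V)$, so the restricted functor $p^*$ is conservative. By the triangle identities, the unit is invertible as well.
\end{proof}

\section{Satake and reductive Borel--Serre compactifications}

We recall the compactifications, show that the actions defining them are retractive, and prove the main theorem.

\subsection{Locally symmetric spaces and compactifications}

Let $\G=\mathrm{Res}_{k/\Q}\G'$, where $\G'$ is connected and reductive with anisotropic centre. Fix a maximal compact subgroup $K_\infty\le\G(\R)$ with Cartan involution $\theta$, and set $X=\G(\R)/K_\infty$. A rational parabolic subgroup $\bQ$ has a Langlands decomposition $\bQ(\R)=N_\bQ A_\bQ M_\bQ$ with $\theta$-stable Levi factor. It gives coordinates $X\cong A_\bQ\times N_\bQ\times X_\bQ$, where $X_\bQ=M_\bQ/(M_\bQ\cap K_\infty)$. Let $\Delta_\bQ$ be the set of simple roots of $A_\bQ$. The functions $a\mapsto a^{-\alpha}$ embed $A_\bQ$ in the monoid $\overline A_\bQ=[0,\infty)^{\Delta_\bQ}$.

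The partial Borel--Serre compactification $\Xb=\coprod_\bQ e(\bQ)$ is a Hausdorff manifold with corners with interior $X$, and $\G(\Q)$ acts on it (\cite{BS}). It is covered by the open corners
\[
X(\bQ)=\overline A_\bQ\times N_\bQ\times X_\bQ=\coprod_{\bP\ge\bQ}e(\bP).
\]
Here $\bP\ge\bQ$ corresponds to a subset $\Delta_\bQ^\bP\subset\Delta_\bQ$, and $e(\bP)$ is the locus where exactly the coordinates in $\Delta_\bQ^\bP$ are non-zero. Translation in the factor $A_\bQ$ is the \textit{geodesic action}. On $X$ it is independent of $K_\infty$, and for $\bP\ge\bQ$ it restricts to the geodesic action of $A_\bP\le A_\bQ$ (\cite[\S3]{BS}).

In each of the following two cases we define a $\G(\Q)$-equivariant surjection
\[
\mu\colon\Xb\to Z_\infty=\coprod_{F\in I}F,
\]
which maps each $e(\bQ)$ onto a boundary component $\sigma(\bQ)\in I$. We give $Z_\infty$ the quotient topology.

\medskip

\textit{The reductive Borel--Serre case.} Here $I$ is the poset of rational parabolic subgroups, $\sigma(\bQ)=X_\bQ$, and $\mu$ collapses the factor $N_\bQ$ of $e(\bQ)=N_\bQ\times X_\bQ$. For $F=X_\bQ$ we put $\bP_F=\bQ$ and $C_F=\bN_\bQ(\Q)$.

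\medskip

\textit{The Satake case.} Here $\G$ is semisimple. Let $\tau$ be an irreducible algebraic representation on a complex vector space $E$, non-trivial on each non-compact simple factor of $\G(\R)$. Choose an inner product with $\tau(\theta g)^{-1}=\tau(g)^*$. Satake embeds $X$ in the real projective space $\mathbb P(\Herm E)$ by $gK_\infty\mapsto[\tau(g)\tau(g)^*]$.

The space $E_\bQ$ of $\bN_\bQ$-fixed vectors is an irreducible $\bQ$-module, on which $A_\bQ$ acts by a character $\chi_\bQ$. The other weights of $A_\bQ$ are $\chi_\bQ-\sum_{\alpha\in\Delta_\bQ}n_\alpha\alpha$, with integers $n_\alpha\ge0$ not all zero, and the weight spaces are orthogonal. For $a\in\overline A_\bQ$, let $\bar\tau(a)$ act on such a weight space by $\prod_\alpha(a^{-\alpha})^{n_\alpha}$, and on $E_\bQ$ by the identity. The formula
\begin{equation}\label{mu}
\mu(a,n,m)=[\tau(nm)\,\bar\tau(a)^2\,\tau(nm)^*]
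\end{equation}
extends Satake's embedding continuously to $X(\bQ)$. By density of $X$, these maps glue to an equivariant continuous map $\mu\colon\Xb\to\mathbb P(\Herm E)$. Let $Z_\infty$ be its image.

The boundary component $F=\sigma(\bQ)=\mu(e(\bQ))$ is the $\bQ(\R)$-orbit of the orthogonal projection onto $E_\bQ$. Since $\G(\R)=\bQ(\R)K_\infty$, it is also the orbit of that projection under the full stabiliser of $E_\bQ$ in $\G(\R)$. Conversely, $E_\bQ$ is the common image of the operators in $F$. So $F$ and $E_F:=E_\bQ$ determine each other and have the same stabiliser. We order the boundary components by inclusion of the spaces $E_F$, and let $C_F\le\G(\Q)$ be the subgroup fixing $F$ pointwise.

We assume that $\tau$ is \textit{geometrically rational} (\cite{Cas}). That is, the stabiliser of each $F$ is the group of real points of a rational parabolic subgroup $\bP_F$, and the centraliser of $F$ contains, cocompactly, the real points of a normal $\Q$-subgroup of $\bP_F$. This holds for the Baily--Borel compactification (\cite{BB}).

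\medskip

In both cases, $F$ is a simply connected symmetric space of non-positive curvature on which $\bP_F(\R)$ acts transitively by isometries, and $C_F$ acts trivially. The following results are classical. For (i) see \cite[Theorem 9.3]{BS}. For (ii) and (iii) see \cite[\S4]{Zu82} and \cite{Sat,Cas,Zu83}, and the summary in \cite[\S\S2.4--2.5]{JMSS}.

\begin{theorem}\label{classical}
Let $\Sigma\le\G(\Q)$ be an arithmetic group.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ acts properly on $\Xb$ with compact quotient.
\item $\Sigma\bs Z_\infty$ is Hausdorff. It is the reductive Borel--Serre, respectively Satake, compactification of $\Sigma\bs X$.
\item $\Sigma_F/(\Sigma\cap C_F)$ acts properly on $F$, for every $F\in I$.
\end{enumerate}
\end{theorem}

Now let $S$ be a finite set of finite places of $k$ and let $\Gamma\le\G'(k)=\G(\Q)$ be $S$-arithmetic. Let $B$ be the product of the extended Bruhat--Tits buildings of $\G'(k_v)$, $v\in S$; it is a point if $S=\emptyset$. This is a complete CAT(0) space and a locally finite polysimplicial complex. The group $\prod_{v\in S}\G'(k_v)$ acts on it properly, by cellular isometries and with compact open stabilisers (\cite{Tits}). In particular, $\Gamma_b$ is arithmetic for every $b\in B$. Following \cite[\S4]{JMSS}, we set
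\[
Z=Z_\infty\times B,\qquad Y=\Gamma\bs Z.
\]

\subsection{Slices and retractions}

\begin{lemma}\label{combinatorics}
The map $\sigma$ preserves the order, and for all $F\in I$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\bP_F$ is the greatest element of $\sigma^{-1}(F)$.
\item If $\sigma(\bQ)\ge F$, then $\bQ\cap\bP_F$ is parabolic and $\sigma(\bQ\cap\bP_F)=F$.
\item If $F\le F'$, then $C_{F'}\le C_F$.
\item The fibres of $\mu$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear in the reductive Borel--Serre case, so consider the Satake case. If $\bQ\le\bP$, then $\bN_\bP\le\bN_\bQ$, so $E_\bQ\subset E_\bP$.

(i) If $\sigma(\bQ)=F$, then $\bQ\le\bP_F$. So $E_F$ is a non-zero submodule of the irreducible $\bP_F$-module $E_{\bP_F}$, and the two are equal.

(ii) The group $\bN_\bQ$ acts trivially on $E_F\subset E_\bQ$, so it lies in $\bP_F$. Hence $\bQ\cap\bP_F=(\bQ\cap\bP_F)\bN_\bQ$, which is parabolic by \cite[4.4]{BT}. Its unipotent radical is $\bN_\bQ\bN_{\bP_F}$, whose fixed space is $E_\bQ\cap E_F=E_F$.

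(iii) By (ii), $F=\mu(e(\bP_F\cap\bP_{F'}))$. This lies in the closure of $F'=\mu(e(\bP_{F'}))$ in $\mathbb P(\Herm E)$.

(iv) Put $\bP=\bP_F$. The map $e(\bP)\to F$ is an equivariant map between contractible homogeneous spaces of $\bP(\R)$, so it is a bundle with connected fibres. Let $x=(0,n,m)\in e(\bQ)$ with $\sigma(\bQ)=F$. Let $c_t\in\overline A_\bQ$ have coordinates $t$ on $\Delta_\bQ^\bP$ and $0$ elsewhere. Then $\bar\tau(c_t)$ vanishes on $E_\bP^\perp$ and is the identity on $E_\bQ=E_\bP$. So the path $t\mapsto(c_t,n,m)$ joins $x$ to $e(\bP)$ inside one fibre of $\mu$.
\end{proof}

Since $\sigma$ preserves the order, $Z_\infty$ is stratified over $I$. Comparing the dimensions of $\bP_F$, respectively $E_F$, shows that $\gamma F\le F$ implies $\gamma F=F$. The subspace topology on the locally closed set $F\subset Z_\infty$ is the quotient topology from $\mu^{-1}(F)$. It is the manifold topology, because for the latter $\mu^{-1}(F)\to F$ is continuous and $e(\bP_F)\to F$ is already a quotient map. We stratify $Z$ by the spaces $Z_F=F\times B$.

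The following lemma is \cite[Lemmas 2.4 and 2.6]{JMSS} for almost simple, simply connected groups. We include a proof in our generality.

\begin{lemma}\label{slices}
An arithmetic group $\Sigma$ has a slice at every point $z\in Z_\infty$.
\end{lemma}

\begin{proof}
Let $z\in F$ and $\Phi=\mu^{-1}(z)$. By Theorem \ref{classical} (i) and (ii), $\Sigma\Phi$ is closed in $\Xb$ and $\Sigma\bs\Sigma\Phi$ is compact. The only translate of $F$ in the star of $F$ is $F$ itself. So Theorem \ref{classical} (iii) shows that $z$ is isolated in $\Sigma z$, and $\Phi$ is open in the locally compact space $\Sigma\Phi$. Hence there is a compact set $C\subset\Phi$ with $\Sigma C=\Sigma\Phi$, and then $\Sigma_zC=\Phi$.

For $\gamma\notin\Sigma_z$ we have $\gamma C\cap C=\emptyset$. By properness, $C$ has an open neighbourhood $O$ with $\gamma O\cap O=\emptyset$ for all such $\gamma$. Replacing $O$ by $\Sigma_zO$, we may assume that $O$ is $\Sigma_z$-invariant and contains $\Phi$.

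The image of $\Xb-\Sigma O$ in $\Sigma\bs Z_\infty$ is compact, hence closed, and it misses the image of $z$. Let $O'$ be the set of points of $O$ mapping to its complement. Then $\Sigma O'$ is a union of fibres of $\mu$, and it is the disjoint union of the open sets $\gamma O'$, $\gamma\in\Sigma/\Sigma_z$. The fibres are connected, so $O'$ is a union of fibres. Thus $\mu(O')$ is a slice at $z$.
\end{proof}

\begin{lemma}\label{flow}
The action of $\G(\Q)$ on $Z_\infty$ satisfies (A2).
\end{lemma}

\begin{proof}
Fix $F$ and put $\bP=\bP_F$. By Lemma \ref{combinatorics}, the preimage of the star of $F$ is the open set
\[
\Xb_F=\bigcup_{\sigma(\bQ)=F}X(\bQ),
\]
and every $\bQ$ in this union is contained in $\bP$. For such $\bQ$ and $t\in[0,1]$, let $a_t\in\overline A_\bQ$ have coordinates $1$ on $\Delta_\bQ^\bP$ and $t$ elsewhere. For $t>0$, this is the element of $A_\bP$ with all coordinates $t$. So multiplication by $a_t$ on $X(\bQ)$ restricts on $X$ to a map which is independent of $\bQ$ and $K_\infty$.

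By density of $X\times(0,1]$, these multiplications glue to a continuous action $\tilde h^F$ of the monoid $[0,1]$ on $\Xb_F$, and $g\tilde h^F_t=\tilde h^{gF}_tg$ for $g\in\G(\Q)$. For $t>0$, the map $\tilde h^F_t$ preserves every $e(\bQ')\subset\Xb_F$. The map $\tilde h_0^F$ sends $e(\bQ')$ to $e(\bQ'\cap\bP)\subset\mu^{-1}(F)$. All $\tilde h^F_t$ fix $\mu^{-1}(F)$ pointwise.

The product of the quotient map $\mu|_{\Xb_F}$ with $[0,1]$ is a quotient map. It therefore remains only to show that $\mu(\tilde h_t^Fx)$ is determined by $\mu(x)$ and $t$.

In the reductive Borel--Serre case, $\Xb_F=X(\bP)$, and $\tilde h^F_t$ commutes with the action of $N_\bP$. The fibres of $\mu$ in $e(\bQ')$ are the orbits of $N_{\bQ'}\le N_\bP$. They are sent to $N_{\bQ'}$-orbits in $e(\bQ')$ if $t>0$, and into $N_\bP$-orbits in $e(\bP)$ if $t=0$. This proves the claim.

In the Satake case we use shorted operators (\cite{And}). For a positive semi-definite operator $\xi$ and a subspace $L\subset E$, define the operator $\xi_L$ by
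\[
\langle\xi_Lv,v\rangle=\min_{w\in L^\perp}\langle\xi(v+w),v+w\rangle.
\]
If $g\in\mathrm{GL}(E)$ preserves $L$, then $g^*$ preserves $L^\perp$, so $(g\xi g^*)_L=g\xi_Lg^*$. If $\xi$ commutes with the orthogonal projection $\pi_L$, then $\xi_L=\xi\pi_L$.

Let $E^{(j)}$ be the sum of the $A_\bP$-weight spaces of weights $\chi_\bP-\sum n_\alpha\alpha$ with $\sum n_\alpha=j$. Put $L_j=E^{(0)}\oplus\dots\oplus E^{(j)}$ and $L_{-1}=0$. These subspaces do not depend on $\bQ$, each $L_j$ is stable under $\bP(\R)$, and $\bar\tau(a_t)$ acts on $E^{(j)}$ by $t^j$.

For $x=(a,n,m)\in X(\bQ)$, put $g=\tau(nm)$ and $\xi=g\bar\tau(a)^2g^*$, so that $\mu(x)=[\xi]$. The operator $g$ preserves $L_j$, and $\bar\tau(a)$ commutes with $\pi_{L_j}$. Hence $\xi_{L_j}=g\bar\tau(a)^2\pi_{L_j}g^*$, and \eqref{mu} gives
\[
\mu(\tilde h^F_tx)=\big[g\bar\tau(a)^2\bar\tau(a_t)^2g^*\big]=\Big[\sum_{j\ge0}t^{2j}\big(\xi_{L_j}-\xi_{L_{j-1}}\big)\Big].
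\]
The right-hand side depends only on $[\xi]$ and $t$.
\end{proof}

\begin{proposition}\label{isretractive}
The action of $\Gamma$ on $Z$ is retractive.
\end{proposition}

\begin{proof}
Let $(z,b)\in Z$. The orbit of $b$ is closed and discrete, so a small open ball $D$ around $b$ is a slice in $B$. By Lemma \ref{slices}, the arithmetic group $\Gamma_b$ has a slice $O$ at $z$. Then $O\times D$ is a slice for $\Gamma$ at $(z,b)$, which proves (A1). For (A2), take the products of the retractions of Lemma \ref{flow} with the identity of $B$. For (A3), take open balls in the CAT(0) space $F\times B$ and contract them along geodesics.
\end{proof}

\subsection{Stratifications and exit path \texorpdfstring{$\infty$}{infinity}-categories}

Recall the categories $\sO_\Gamma$, $\Ofin$ and $\sC_\Gamma$ from the introduction. Recall also that $\Gamma$ is \textit{neat} if the eigenvalues of each of its elements in a faithful representation generate a torsion-free group. The same then holds in every algebraic representation, and images of neat groups under morphisms of algebraic groups are neat (\cite[\S17]{Bor}).

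\begin{theorem}\label{main}
Let $\Gamma$ be any $S$-arithmetic group. The stratified space $Y=\Gamma\bs Z$ admits an exit path $\infty$-category.
\begin{enumerate}[label=(\roman*)]
\item In all cases, $\exit(Y)\simeq\sO_\Gamma[W^{-1}]$.
\item If $S=\emptyset$, or if $Z_\infty$ is the partial reductive Borel--Serre compactification, then $\exit(Y)\simeq\Ofin[W^{-1}]$.
\item If in the situation of (ii) the groups $\Gamma_F/\Gamma_F^\ell$ are torsion-free, for instance if $\Gamma$ is neat, then $\exit(Y)$ is equivalent to the nerve of $\sC_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{isretractive} and Theorem \ref{quotients}, it suffices for (i) and (ii) to exhibit isotropy systems. We use two facts.
\begin{enumerate}[label=(\alph*)]
\item The stabiliser in $\Gamma$ of $(z,b)\in F\times B$ contains $\Gamma_b\cap C_F$ with finite index. This is Theorem \ref{classical} (iii) for the arithmetic group $\Gamma_b$.
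\item If a group $H$ acts by isometries on a complete CAT(0) space with a bounded orbit, then the quotient is contractible. Indeed, $H$ fixes the circumcentre of the orbit, and geodesic contraction to this point is equivariant.
\end{enumerate}

(i) Put $\Lambda_F=1$, and let $\cH_F$ consist of the subgroups of $\Gamma_F$ commensurable with $\Sigma\cap C_F$, for an arithmetic group $\Sigma$. Conjugates of $\Sigma$ are arithmetic, which gives (H1). Condition (H2) follows from (a), and (H3) follows from (a) and Lemma \ref{combinatorics} (iii). Let $H\in\cH_F$ and $(z,b)\in F\times B$. The subgroup $H\cap\Gamma_b\cap C_F$ has finite index in $H$ and fixes $(z,b)$. So $H$ has a finite orbit, and (H4) follows from (b).

\medskip

(ii) Put $\Lambda_F=\Gamma_F^\ell$; these are link subgroups by Lemma \ref{combinatorics} (iii). Let $\cH_F$ consist of the subgroups of $\Gamma_F$ containing $\Gamma_F^\ell$ with finite index. Again (H1) is clear, and (H2) and (H3) follow from (a) and Lemma \ref{combinatorics} (iii).

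A group $H\in\cH_F$ acts on $F$ through a finite group, so $F$ is $H$-equivariantly contractible and $H\bs(F\times B)\simeq H\bs B$. If $S=\emptyset$, this proves (H4).

In the reductive Borel--Serre case, write $H$ as the directed union of its finitely generated subgroups $H_\lambda$. Each $H_\lambda\cap C_F$ has finite index in $H_\lambda$, so it is a finitely generated subgroup of $\bN_{\bP_F}(\Q)$. A finitely generated subgroup of a unipotent group over $k_v$ is relatively compact. Hence $H_\lambda$ has bounded orbits in $B$, and $H_\lambda\bs B$ is contractible by (b). By barycentric subdivision, $B$ is equivariantly the realisation of the nerve $\mathcal K$ of its poset of cells. The simplicial set $H\bs\mathcal K$ is the filtered colimit of the weakly contractible simplicial sets $H_\lambda\bs\mathcal K$. So its realisation $H\bs B$ is contractible, and (H4) holds.

\medskip

(iii) If the groups $\Gamma_F/\Gamma_F^\ell$ are torsion-free, then $\Ofin=\sC_\Gamma$, and $W$ consists of isomorphisms. It remains to check this hypothesis for neat $\Gamma$. In the reductive Borel--Serre case, $\Gamma_F/\Gamma_F^\ell$ is a neat subgroup of the Levi quotient of $\bP_F$, hence torsion-free.

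In the Satake case, suppose $\gamma\in\Gamma_F$ and $\gamma^r$ fixes $F$ pointwise for some $r\ge1$. The points of $F$ are lines in $\Herm E$; let $E'$ be their span. The lines are eigenlines of $\gamma^r$ and $F$ is connected, so $\gamma^r$ acts on $E'$ by a scalar. Thus $\gamma$ is semisimple on $E'$, and the ratios of its eigenvalues are roots of unity. By neatness these ratios are $1$. So $\gamma$ acts on $E'$ by a scalar, and $\gamma\in\Gamma_F^\ell$.
\end{proof}

\begin{example}
Let $\Gamma\le\mathrm{Sp}_{2g}(\Z)$ be neat and of finite index, and let $Y$ be the Baily--Borel compactification of the associated Siegel modular variety. Then $\exit(Y)$ is the $1$-category whose objects are the isotropic subspaces $L\subset\Q^{2g}$. The morphisms $L\to L'$ are the elements $\gamma\in\Gamma$ with $\gamma L\supset L'$, modulo the subgroup of $\Gamma$ which preserves $L$ and acts trivially on $L^\perp/L$.
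\end{example}

\begin{example}\label{sl2}
For $\Gamma=\mathrm{SL}_2(\Z)$, the space $Y$ is a $2$-sphere stratified by the cusp and its complement. This stratification is conical, both strata are contractible, and the link is a circle. By \cite[Proposition 3.4]{OJ}, the space of morphisms from the cusp to an interior point has fundamental group $\Z$. So $\exit(Y)$ is not a $1$-category, and (iii) fails without a hypothesis on torsion.
\end{example}

\section{Consequences: homotopy type and the constructible derived category}

We keep the notation of Theorem \ref{main}.

\begin{corollary}\label{homotopytype}
The space $Y$ is weakly homotopy equivalent to $|\sO_\Gamma|$. In the situations of Theorem \ref{main} (ii) and (iii), it is also weakly homotopy equivalent to $|\Ofin|$ and $|\sC_\Gamma|$, respectively.
\end{corollary}

\begin{proof}
This is the last assertion of Theorem \ref{quotients}, applied to the isotropy systems above.
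\end{proof}

For Baily--Borel compactifications of neat arithmetic quotients, this statement is due to Chen and Looijenga (\cite{ChL}). For the reductive Borel--Serre compactification of such quotients, it is in \cite{OJ}.

\begin{remark}
The corollary recovers the fundamental group computed in \cite[\S5]{JMSS}: it is $\Gamma/\Gamma^+$, where $\Gamma^+$ is generated by the stabilisers of the points of $Z$. Indeed, the groups $H$ occurring in $\sO_\Gamma$ generate $\Gamma^+$, so $[\gamma]\mapsto\gamma\Gamma^+$ defines a functor from $\sO_\Gamma$ to the group $\Gamma/\Gamma^+$. The object $(X,1)$ has automorphism group $\Gamma$, and every object $(F,H)$ maps to it by $[1]$. These morphisms show that $\Gamma\to\pi_1|\sO_\Gamma|$ is surjective and kills each $H$.
\end{remark}

Let $R$ be an associative ring. Write $\LMod_R$ for the abelian category of left $R$-modules, and $\mathcal D(-)$ for the derived $\infty$-category. Let $\mathcal D_{\mathrm{cbl}}(Y;R)$ be the $\infty$-category of constructible sheaves on $Y$ with values in $\mathcal D(R)=\mathcal D(\LMod_R)$.

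\begin{corollary}\label{derived}
The $\infty$-category $\mathcal D_{\mathrm{cbl}}(Y;R)$ is equivalent to the full subcategory of $\mathcal D(\Fun(\sO_\Gamma,\LMod_R))$ spanned by the complexes whose homology functors invert $W$. In the situation of Theorem \ref{main} (ii) the same holds for $\Ofin$, and in that of (iii) we have
\[
\mathcal D_{\mathrm{cbl}}(Y;R)\simeq\mathcal D(\Fun(\sC_\Gamma,\LMod_R)).
\]
\end{corollary}

\begin{proof}
Since $\mathcal D(R)$ is compactly generated, $\mathcal D_{\mathrm{cbl}}(Y;R)\simeq\Fun(\exit(Y),\mathcal D(R))$ by \cite[\S4]{HPT24}. For a small $1$-category $\sE$, we have $\Fun(\sE,\mathcal D(R))\simeq\mathcal D(\Fun(\sE,\LMod_R))$ by \cite[Propositions 1.3.4.25 and 1.3.5.15]{HA}. Now apply Theorem \ref{main}.
\end{proof}

With suitable coefficients, the category $\sC_\Gamma$ suffices even when $\Gamma$ has torsion. The last statement below generalises the rational comparison of Charney and Lee (\cite{CL}).

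\begin{corollary}\label{rational}
In the situation of Theorem \ref{main} (ii), suppose that the orders of all finite subgroups of the groups $\Gamma_F/\Gamma_F^\ell$ are invertible in $R$. Then $\mathcal D_{\mathrm{cbl}}(Y;R)$ is equivalent to the full subcategory of $\mathcal D(\Fun(\sC_\Gamma,\LMod_R))$ spanned by the complexes $M$ such that, for every $F$, the finite subgroups of $\Gamma_F/\Gamma_F^\ell$ act trivially on $H_*(M(F))$. In particular, $H^*(Y;R)\cong H^*(|\sC_\Gamma|;R)$.
\end{corollary}

\begin{proof}
Let $j\colon\sC_\Gamma\to\Ofin$ be the fully faithful inclusion. Fix $(F,H)\in\Ofin$ and put $\bar H=H/\Gamma_F^\ell$. Up to equivalence, the comma category $(F,H)\downarrow j$ has objects the $F'\ge F$, and its morphisms $F'\to F''$ form the set $\{\delta\in H\mid\delta F'\le F''\}/\Gamma_{F'}^\ell$. The object $F$ has endomorphism group $\bar H$, which acts simply transitively on the morphisms $F\to F'$ for every $F'$. So the full subcategory on $F$ is initial. For $M\colon\sC_\Gamma\to\mathcal D(R)$, the right Kan extension is therefore given by homotopy fixed points:
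\[
(j_*M)(F,H)\simeq M(F)^{h\bar H}.
\]
As $|\bar H|$ is invertible in $R$, this complex has homology $H_*(M(F))^{\bar H}$.

A functor on $\Ofin$ inverts $W$ if and only if it inverts all morphisms $[1]\colon(F,H)\to(F,\Gamma_F^\ell)$. Hence $j_*M$ inverts $W$ exactly when $M$ satisfies the stated condition, and $j^*j_*M\simeq M$ always holds.

Conversely, suppose $N$ inverts $W$. The morphism $[1]$ above is invariant under $\bar H$, so $\bar H$ acts trivially on $H_*(N(F,\Gamma_F^\ell))$. Thus $j_*j^*N$ inverts $W$. The unit $N\to j_*j^*N$ is an equivalence on the image of $j$, and hence everywhere. So $j^*$ and $j_*$ restrict to inverse equivalences, and Corollary \ref{derived} gives the first claim. For the second, compare endomorphisms of the constant functors with value $R$ and use Corollary \ref{homotopytype}.
\end{proof}

\begin{thebibliography}{JMSS15}

\bibitem[AFT17]{AFT} D. Ayala, J. Francis and H. L. Tanaka. Factorization homology of stratified spaces. \emph{Selecta Math.} 23:293--362, 2017.

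\bibitem[And71]{And} W. N. Anderson, Jr. Shorted operators. \emph{SIAM J. Appl. Math.} 20:520--525, 1971.

\bibitem[BB66]{BB} W. L. Baily, Jr. and A. Borel. Compactification of arithmetic quotients of bounded symmetric domains. \emph{Ann. of Math.} 84:442--528, 1966.

\bibitem[Bor69]{Bor} A. Borel. \emph{Introduction aux groupes arithm\'etiques}. Hermann, Paris, 1969.

\bibitem[BS73]{BS} A. Borel and J.-P. Serre. Corners and arithmetic groups. \emph{Comment. Math. Helv.} 48:436--491, 1973.

\bibitem[BT65]{BT} A. Borel and J. Tits. Groupes r\'eductifs. \emph{Publ. Math. IH\'ES} 27:55--150, 1965.

\bibitem[Cas97]{Cas} W. A. Casselman. Geometric rationality of Satake compactifications. In \emph{Algebraic groups and Lie groups}, pages 81--103. Cambridge University Press, 1997.

\bibitem[CJ21]{CJ} D. Clausen and M. Ørsnes Jansen. The reductive Borel--Serre compactification as a model for unstable algebraic K-theory. arXiv:2108.01924.

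\bibitem[CL83]{CL} R. Charney and R. Lee. Cohomology of the Satake compactification. \emph{Topology} 22:389--423, 1983.

\bibitem[CL21]{ChL} J. Chen and E. Looijenga. The homotopy type of the Baily--Borel and allied compactifications. \emph{Homology Homotopy Appl.} 23(2):95--119, 2021.

\bibitem[Elm83]{Elm} A. D. Elmendorf. Systems of fixed point sets. \emph{Trans. Amer. Math. Soc.} 277:275--284, 1983.

\bibitem[HPT23]{HPT23} P. J. Haine, M. Porta and J.-B. Teyssier. The homotopy-invariance of constructible sheaves. \emph{Homology Homotopy Appl.} 25(2), 2023. arXiv:2010.06473.

\bibitem[HPT24]{HPT24} P. J. Haine, M. Porta and J.-B. Teyssier. Exodromy beyond conicality. arXiv:2401.12825.

\bibitem[JMSS15]{JMSS} L. Ji, V. K. Murty, L. Saper and J. Scherk. The fundamental group of reductive Borel--Serre and Satake compactifications. \emph{Asian J. Math.} 19(3):465--485, 2015.

\bibitem[Lur09]{HTT} J. Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

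\bibitem[Lur17]{HA} J. Lurie. \emph{Higher algebra}. 2017.

\bibitem[May25]{May} P. Mayeda. Exit path categories induced by group actions. arXiv:2511.08907.

\bibitem[ØJ20]{OJ} M. Ørsnes Jansen. The stratified homotopy type of the reductive Borel--Serre compactification. arXiv:2012.10777.

\bibitem[ØJ23]{OJstacks} M. Ørsnes Jansen. Stratified homotopy theory of topological $\infty$-stacks: a toolbox. arXiv:2308.09550.

\bibitem[PT22]{PT} M. Porta and J.-B. Teyssier. Topological exodromy with coefficients. arXiv:2211.05004.

\bibitem[Sat60]{Sat} I. Satake. On compactifications of the quotient spaces for arithmetically defined discontinuous groups. \emph{Ann. of Math.} 72:555--580, 1960.

\bibitem[Tit79]{Tits} J. Tits. Reductive groups over local fields. \emph{Proc. Sympos. Pure Math.} 33, Part 1, pages 29--69, 1979.

\bibitem[Zuc82]{Zu82} S. Zucker. $L_2$-cohomology of warped products and arithmetic groups. \emph{Invent. Math.} 70:169--218, 1982.

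\bibitem[Zuc83]{Zu83} S. Zucker. Satake compactifications. \emph{Comment. Math. Helv.} 58:312--343, 1983.

\end{thebibliography}

\end{document}
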